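# Entanglement Immune to Thermal and Pump Noise in a Third-Order Integrated Optical Parametric Oscillator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tomography of an on-chip third-order optical parametric oscillator above threshold found amplitude-difference squeezing but no entanglement. The obstacle was phase noise attributed to thermal fluctuations, and cooling was proposed as the remedy. We show that cooling is unnecessary within the linearized three-mode model. One complex-weighted combination of the signal and idler quadratures cancels the cavity frequency noise identically. From its variance we determine, at every stable operating point, whether arbitrarily strong noise leaves the beams distillable, bound entangled or separable. A resonant, phase-matched pump leads to separability. A pump detuned by one linewidth gives entanglement at any thermal noise level and, near threshold, at any detection efficiency. Measuring the transmitted pump also removes all excess laser noise. With the losses of the experiment we predict an EPR variance product of 0.45, or 0.29 with pump detection. The separability bound is 1, and the published state gives 8.2.

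## 1. Introduction

Continuous-variable quantum photonics needs compact sources of entangled light, and Kerr microresonators are leading candidates. Below the oscillation threshold they produce two-mode squeezing and cluster states [1,2]. Above threshold they act as optical parametric oscillators (OPOs) and emit bright twin beams [3]. Silicon nitride devices now show several decibels of detected intensity-difference squeezing and more than 10 dB inferred on chip [4,5].

Entanglement of these bright beams also requires phase correlations. It is predicted by models that contain only vacuum noise [6–8], which is also the noise treated in a recent simulation framework [9]. Kögler et al. [10] reconstructed the four-mode sideband covariance matrix of such an OPO and found no entanglement. They attributed the excess phase noise to thermorefractive fluctuations [11] and suggested cooling, as was done for second-order OPOs [12,13]. We know of no later observation of this entanglement on chip, nor of a proof that it can withstand strong thermal noise.

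Here we give such a proof, with an exact criterion for when it applies. Thermorefractive noise is a single process shared by all the resonances, so it can be cancelled in the readout.

Several ingredients have precedents. The transmitted pump was used to improve phase-sum correlations in second-order OPOs [13,14]. Complex amplitude–phase correlations are known to be hidden from homodyne detection [15–17]. Thermal noise in soliton combs has been reduced by choosing the operating point [18]. The new results are the exact cancellation, the resulting classification, and operating points at which entanglement does not depend on the noise strength.

Section 2 describes the model and the measurements. Section 3 states the results, and Section 4 discusses their cost and limits. The proofs are in the supplement. The work is theoretical, and every predicted number is an evaluation of a closed formula.

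## 2. Materials and Methods

We use the three-mode model of [7], including self- and cross-phase modulation, and add a common fluctuation $\delta(\tau)$ of the resonance frequencies. Labels 0, 1 and 2 denote pump, signal and idler. Time is in units of the inverse amplitude decay rate $1/\gamma$, and the fields are scaled by the Kerr coupling. Omitting the input noise terms,

$$
\begin{aligned}
\dot a_0&=-[1+i(\Delta+\delta)]a_0+i(|a_0|^2+2|a_1|^2+2|a_2|^2)a_0+2ia_0^*a_1a_2+F,\\
\dot a_1&=-[1+i(\Delta+D+\delta)]a_1+i(|a_1|^2+2|a_0|^2+2|a_2|^2)a_1+ia_0^2a_2^*,
\end{aligned}\tag{1}
$$

and likewise for $a_2$. Here $\Delta$ is the pump detuning and $D$ the dispersion. The escape efficiency is $\eta_e$. The total signal and idler efficiency, including detection, is $\eta=\eta_e\eta_d$.

Three numbers label each oscillating steady state: the phase mismatch $t$, the effective pump detuning $\Lambda$, and the conversion ratio $r=(|a_1|^2+|a_2|^2)/|a_0|^2>0$. With $X=|a_0|^2=\sqrt{1+t^2}$,

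$$
\Delta=\Lambda+X+r(2X-t),\quad D=X-t-\Lambda-r(X/2-t),\quad |F|^2=X[(1+r)^2+\Lambda^2].\tag{2}
$$

We linearize about this state at an analysis frequency $\omega=\Omega/\gamma>0$ and write $s=-i\omega$. The amplitude and phase quadratures $p_j,q_j$ are in shot-noise units. Their sums and differences are $p_\pm=(p_1\pm p_2)/\sqrt2$ and $q_\pm=(q_1\pm q_2)/\sqrt2$.

The four-mode covariance matrix measured in [10] is equivalent to a $4\times4$ Hermitian spectral matrix $S$. In this model $S=S_+\oplus S_-$. The difference block is real and contains no classical noise:

$$
S_-=\mathbb 1+\frac{4\eta}{4+\omega^2}\begin{pmatrix}-1&-m/2\\-m/2&(4+\omega^2+m^2)/\omega^2\end{pmatrix},\qquad m=rX-2t.\tag{3}
$$

We write $U=\Delta^2p_-=1-4\eta/(4+\omega^2)$ and $\nu^2=\det S_-$.

Every state with positive partial transpose (PPT), and hence every separable state, satisfies

$$
\Delta^2(q_++c\,p_+)\;\Delta^2(p_--c'q_-)\ \ge\ |1+c\,\bar c'|^2\tag{4}
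$$

for all complex $c,c'$. This is the product criterion [19] with complex weights. Resonator-assisted detection [15] provides every term in it.

We consider two measurement schemes, distinguished by two constants $k$ and $h$.

- **Scheme A** detects only signal and idler. The input pump may carry uncorrelated excess noise $N_0$ in each quadrature. Here $k=1$ and $h=1+\eta_eN_0$.
- **Scheme B** also records both quadratures $P,Q$ of the transmitted pump, each with efficiency $0<\varepsilon\le1/2$. The signal–idler state is conditioned on this classical record. The pump noise is arbitrary. Here $k=1-2\eta_e$ and $h=k+\eta_e/\varepsilon$.

## 3. Results

Define

$$
\begin{gathered}
A=s+k+2-r,\qquad B=2X-2t+\Lambda,\qquad C=A-2,\\
x=\Lambda+tC,\qquad y=A-tB,\qquad z=\Lambda B+AC,\qquad K=z+2ry,\\
\alpha=(s+2-2r)x-tz,\qquad \beta=r(X-2t)x-r(s+2)y-sz/2,
\end{gathered}\tag{5}
$$

and let $w$ be the row vector $(\beta,\alpha)$. In scheme A, $w\neq0$ at every stable point. In scheme B we assume $w\ne0$.

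**Theorem 1 (cancellation).** *At any stable steady state, let*

$$
v=\beta p_++\alpha q_+\quad\text{(A)},\qquad
v=\beta p_++\alpha q_+-2\sqrt{r\eta\eta_e/\varepsilon}\,(yP+xQ)\quad\text{(B)}.
$$

*In scheme A, $v$ does not contain $\delta$. In scheme B it contains neither $\delta$ nor the input pump fluctuations. Up to a factor, it is the only combination of $p_+,q_+$ (and $P,Q$) with this property. Its variance is*

$$
V=(1-\eta)(|\alpha|^2+|\beta|^2)+\eta\left[|K+\beta|^2+|2x-\alpha|^2+4rh\,(|x|^2+|y|^2)\right].\tag{6}
$$

The cancellation is an identity between operators, so the statistics of the cancelled noise are irrelevant. When $\alpha\neq0$ we put $c=\beta/\alpha$ and $V_c=V/|\alpha|^2$. By (4), $UV_c<1$ then certifies entanglement at every noise level.

An exact criterion is also available. "Strong noise" will mean Gaussian noise whose power exceeds some finite level. In scheme A this refers to $\delta$, with $N_0$ fixed. In scheme B it refers to $\delta$ and both pump quadratures, with a positive definite spectral matrix multiplied by a large factor.

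Let $\mu_1\ge\mu_2$ be the eigenvalues of $S_-\,\mathrm{Re}(w^\dagger w)$, and set

$$
V_{\rm PPT}=\frac{\mu_1+\mu_2}{\nu^2},\qquad
V_{\rm sep}=\begin{cases}\mu_1/\nu^2+\mu_2,&\mu_1\ge\nu^2\mu_2,\\[2pt]2\sqrt{\mu_1\mu_2}/\nu,&\text{otherwise.}\end{cases}\tag{7}
$$

**Theorem 2 (classification).** *At any stable steady state, $V_{\rm PPT}\le V_{\rm sep}$, and:*

1. *If $V<V_{\rm PPT}$, the beams violate the PPT condition at every noise level.*
2. *If $V_{\rm PPT}<V<V_{\rm sep}$, the beams are entangled at every noise level. Under strong noise they are PPT, and so bound entangled.*
3. *If $V>V_{\rm sep}$, the beams are separable under strong noise.*

In case 1 the Gaussian state is distillable [20]. All three cases occur. In particular, the PPT test used in [10] can miss entanglement in this kind of source (Section S5). Gaussian bound entanglement has previously been constructed [21], prepared with a network of squeezers [22], and found in noisy four-mode evolutions [23]. Here it comes from a single OPO.

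The next result locates good and bad operating points. Let

$$
K_0=(\Lambda+1)^2+(s+k+1)^2-2 .
$$

**Theorem 3 (operating points).** *Every steady state with $t=0$, $\Lambda\le0$ and $0<r\le1$ is stable. On this branch:*

1. *At $\Lambda=0$, scheme A gives a separable state under strong thermal noise.*
2. *If $|K_0|<2|\Lambda|$, there is an $r_0>0$, independent of $\eta_d$, such that the beams violate PPT for all $r<r_0$, all $\eta_d>0$ and all noise levels.*
3. *For $\Lambda<0$,*

$$
\lim_{r\to0}V_c=U+\frac{|K_0|^2}{4\Lambda^2}\,\frac{\omega^2+4\eta}{\omega^2+4}.\tag{8}
$$

*Moreover, at any stable steady state, scheme A gives a separable state when the thermal noise and $N_0$ are both large enough.*

In scheme A, the condition of part 2 tends to $-3<\Lambda<-1$ at low frequency. At $\Lambda=-2$, one full linewidth on the blue side, it holds for all $\omega<0.81$.

In scheme B with $\eta_e\ge1/2$, choose

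$$
\Lambda=-1-\sqrt{2+\omega^2-4(1-\eta_e)^2}.
$$

Then $|K_0|=4(1-\eta_e)\omega<2|\Lambda|$, so a suitable detuning exists for every analysis frequency. The last statement of the theorem shows that signal and idler alone cannot provide immunity to both kinds of noise.

We now insert the parameters of [10]. A loaded quality factor of $2\times10^6$ at 1560 nm gives $\gamma/2\pi=48$ MHz, so $\omega^2=0.173$ at 20 MHz. The efficiencies are $\eta_e=0.875$ and $\eta_d=0.61$. Hence $\eta=0.534$ and $U=0.488$.

**Table 1.** Predictions at $t=0$, valid for any thermal noise level. Separable states have $UV_c\ge1$.

| Scheme | $\Lambda$ | $r$ | Excess pump noise | $V_c$ | $UV_c$ |
|---|---|---|---|---|---|
| A | −2 | 0.05 | none | 0.92 | **0.45** |
| A | −2 | 0.20 | none | 1.32 | 0.64 |
| A | −2 | 0.01 | $N_0=27$ | 1.28 | 0.62 |
| B, $\varepsilon=0.25$ | −2.5 | 0.05 | arbitrary | 0.59 | **0.29** |
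| B, $\varepsilon=0.05$ | −2.5 | 0.05 | arbitrary | 1.09 | 0.53 |

The third row uses the 8 dB of residual pump noise reported in [10], with the excess multiplied by five to allow for the higher pump power.

At the optimal detuning of scheme B, Eq. (8) gives a Duan sum [24] of $U+V_c\to0.977$. The value $2U=0.976$ is that of an ideal two-mode squeezer at threshold with the same losses and no classical noise.

Exact immunity does not depend on the symmetry assumed in (1). Wherever $UV_c<1$, entanglement at every noise level persists for slightly unequal linewidths, efficiencies and thermo-optic coefficients, with adjusted weights (Section S6).

## 4. Discussion and Conclusion

The mechanism is simple on the phase-matched branch. On resonance, a temperature fluctuation changes only phases, and nothing else in the twin beams reveals it. Off resonance it also modulates the parametric gain. The amplitude sum $p_+$ integrates this modulation and becomes a sensitive thermometer. A small multiple of $p_+$ therefore removes the thermal noise from $q_+$.

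Because of the integration, the weight is mostly imaginary. In the first row of Table 1, $c\approx0.05-0.16i$. By the uniqueness in Theorem 1, real quadrature rotations such as those in [7,10] cannot achieve this cancellation. The weight need not be known in advance, since minimizing $\Delta^2(q_++cp_+)$ over the measured matrix does at least as well.

The published data support the model for the difference mode. Tables S2 and S3 of [10] give $\Delta^2p_-=0.64\pm0.2$ and $\Delta^2q_-=11.7$. Equation (3) with small $m$ gives 0.49 and 13.3, with no fitted parameter.

The same tables give $\Delta^2q_+=12.8$, so the variance product is 8.2. No complex weight brings this variance below 12.4. Reprocessing those data with $q_++cp_+$ is therefore insufficient, and the operating point must change. The experiment was locked to resonance, which is consistent with part 1 of Theorem 3. However, $\Lambda$ was not reported, so we do not claim this as an established explanation.

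The cost is pump power. By (2), the first row of Table 1 needs about five times the minimum threshold power $P_0$ and a mode pair with $D\approx3$. Each beam then carries about $2\eta_e^2rP_0$, which is 1 mW if $P_0=13$ mW.

The theorems concern the linearized three-mode model. "Any noise level" means any level in shot-noise units for which the fluctuations remain small compared with the mean fields. Fluctuations of the free spectral range enter only $q_-$ and leave Table 1 unchanged. Independent fluctuations of $D$, phase noise acquired after the cavity, Raman scattering and further comb lines are not included. The predictions remain to be tested experimentally.

Within this model, thermorefractive noise need not be reduced to obtain bright entangled beams from an integrated OPO. A detuned pump and the tomography already demonstrated in [10] suffice. One additional measurement removes the laser noise as well.

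**Data availability.** No new data were generated.

---

# Supplemental Document

## S1. Sideband Covariance and Separability

For each beam, let $p=a_\omega+a_{-\omega}^\dagger$ and $q=-i(a_\omega-a^\dagger_{-\omega})$. Collect these operators in a column $\xi$ and define $S_{jk}=\frac12\langle\xi_j\xi_k^\dagger+\xi_k^\dagger\xi_j\rangle$.

The Hermitian cosine and sine parts of $\xi$ are the symmetric and antisymmetric sideband quadratures of [10,15]. For a stationary state, their covariance matrix is the real representation of $S$. For a row $u$, the quantity $\Delta^2(u\xi)=uSu^\dagger$ is the variance of either part of $u\xi$.

Put $\Sigma=iJ$ with $J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}$. The uncertainty relation for one beam with spectral matrix $G$ is $G\ge\pm\Sigma$. We use two results of Werner and Wolf [21], which extend [25]:

- A Gaussian state is PPT if and only if its covariance matrix obeys the uncertainty relation with one party's symplectic form reversed.
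- A Gaussian state is separable if and only if its covariance matrix dominates a direct sum of physical local covariance matrices.

In both results, necessity holds for non-Gaussian states as well.

The PPT condition reads $S\ge\pm\tilde\Sigma$, with $\tilde\Sigma=\Sigma\oplus(-\Sigma)$. In the sum and difference basis, $\tilde\Sigma=\begin{pmatrix}0&\Sigma\\\Sigma&0\end{pmatrix}$. The condition means $\|S^{-1/2}\tilde\Sigma S^{-1/2}\|\le1$, so

$$
(uSu^\dagger)(u'Su'^\dagger)\ge|u\tilde\Sigma u'^\dagger|^2.\tag{S1}
$$

Taking $u=(c,1,0,0)$ and $u'=(0,0,1,-c')$ gives (4). Equation (S1) also holds when a classical record is added to the variables, because a variance is at least the mean conditional variance.

**Lemma.** *Consider a Gaussian state with $S=S_+\oplus S_-$ and $S_-$ real.*

*(a) It is PPT if and only if $S_+\ge S_-/\nu^2$.*

*(b) It is separable if and only if some real $G>0$ with $\det G=1$ satisfies $G\le S_+$ and $G\le S_-$.*

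*Proof.* (a) The Schur complement gives $S_+\ge\Sigma S_-^{-1}\Sigma$. For real $S_-$, the right side equals $S_-/\det S_-$.

(b) If $G$ exists, it is physical and $S\ge G\oplus G$, so the state is separable.

Conversely, take the local covariance matrices of a separable state. Average them over time translations, which act locally and preserve $S$. This gives stationary physical matrices with $S\ge G_1\oplus G_2$. The diagonal blocks in the sum and difference basis then give $S_\pm\ge\bar G$, where $\bar G=(G_1+G_2)/2$.

Write $\bar G=G_R+\kappa\Sigma$ with $G_R$ real symmetric and $\kappa$ real. The condition $\bar G\ge\pm\Sigma$ implies $g=\sqrt{\det G_R}\ge1+|\kappa|$. Set $G=G_R/g$. Then $\bar G-G=(g-1)G+\kappa\Sigma$ has nonnegative trace and determinant $(g-1)^2-\kappa^2\ge0$. Hence $G\le\bar G\le S_\pm$. ∎

## S2. Detailed Model

### A. Linearization

In an oscillating steady state, equal losses force $|a_1|=|a_2|$. Let $\theta_j$ be the mean phases and $\phi=2\theta_0-\theta_1-\theta_2$. Gain equals loss, so $iXe^{i\phi}=1-it$ for some real $t$. The remaining steady-state equations are

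$$
\Delta+D=\tfrac32rX+2X-t,\qquad F/a_0=1+r+i\Lambda,\qquad \Lambda=\Delta-X-r(2X-t).
$$

These give (2).

Let $\rho=\sqrt r$, and let $\chi_j=(p_j+iq_j)/2$ denote the intracavity fluctuations referred to the mean phases. Without noise terms, (1) gives

$$
\begin{aligned}
\dot\chi_+&=(1-it)(\chi_+^*-\chi_++2\rho\chi_0)+iX(\tfrac32rp_++2\rho p_0),\\
\dot\chi_0&=-[1+i(\Lambda-rt)]\chi_0-(1+it)(r\chi_0^*+2\rho\chi_+)+iX(p_0+2\rho p_+),\\
\dot\chi_-&=-(1-it)p_--\tfrac i2rXp_-.
\end{aligned}
$$

From here on, $p,q$ denote the intracavity sum quadratures, and $p_\pm,q_\pm$ the detected ones. Adding the noise terms and taking Fourier transforms gives, with $k=1$,

$$
\begin{aligned}
sp+2tq-2\rho(p_0+tq_0)&=\sqrt2\,n_1,&&\text{(E1)}\\
(s+2)q-3rXp-(4X-2t)\rho p_0-2\rho q_0+\rho\vartheta&=\sqrt2\,n_2,&&\text{(E2)}\\
(s+k+r)p_0-(\Lambda-2rt)q_0+2\rho p-2\rho tq&=\sqrt2\,n_3,&&\text{(E3)}\\
(s+k-r)q_0-(2X-\Lambda)p_0-(4X-2t)\rho p+2\rho q+\vartheta&=\sqrt2\,n_4.&&\text{(E4)}
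\end{aligned}
$$

Here $\vartheta=2\sqrt{\bar n_0}\,\delta$, where $\bar n_0$ is the intracavity pump photon number. The inputs $n_1,n_2$ are vacuum quadratures with unit symmetrized spectra. The pump inputs are

$$
n_3=\sqrt{\eta_e}\,p_{\rm in}+\sqrt{1-\eta_e}\,l_3,\qquad n_4=\sqrt{\eta_e}\,q_{\rm in}+\sqrt{1-\eta_e}\,l_4,
$$

with $l_3,l_4$ vacuum. In scheme A they have spectra $h=1+\eta_eN_0$.

### B. Detection

Intrinsic loss and detection loss combine into

$$
p_+=\sqrt\eta\,(\sqrt2p-n_1)+\sqrt{1-\eta}\,e_1,\qquad q_+=\sqrt\eta\,(\sqrt2q-n_2)+\sqrt{1-\eta}\,e_2,\tag{S2}
$$

where $e_1,e_2$ are vacua independent of the $n_j$.

The intracavity difference mode obeys $\dot p=-2p+\sqrt2n_1'$ and $\dot q=-mp+\sqrt2n_2'$. Its lossless outputs are

$$
-\frac{s}{s+2}\,n_1',\qquad -\frac{2m}{s(s+2)}\,n_1'+\frac{2-s}{s}\,n_2'.
$$

Including the losses as in (S2) gives (3).

In scheme B, the pump record is

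$$
P=\sqrt\varepsilon\,(\sqrt{2\eta_e}\,p_0-p_{\rm in})+\sqrt{1-\varepsilon}\,e_3,
$$

with $e_3$ vacuum, and similarly for $Q$. Solve this for $p_{\rm in}$ and substitute into (E3). Do the same for $q_{\rm in}$ in (E4). The equations keep their form, with $k=1-2\eta_e$ and

$$
n_3\to-\sqrt{\eta_e/\varepsilon}\,P+\tilde n_3,\qquad \tilde n_3=\sqrt{\eta_e(1-\varepsilon)/\varepsilon}\,e_3+\sqrt{1-\eta_e}\,l_3,\tag{S3}
$$

and likewise for $n_4$. The input pump has disappeared from the equations. The noises $\tilde n_3,\tilde n_4$ are uncorrelated, with spectra $h=k+\eta_e/\varepsilon$.

### C. Stability

The difference mode has eigenvalues $-2$ and $0$, the latter being the usual phase diffusion. "Stable" refers to the remaining four eigenvalues. At $t=0$, the characteristic polynomial of (E1)–(E4) with $k=1$ is $(s+1)^4-T(s+1)^2+\Pi$, where

$$
T=1-8r+r^2+\Lambda(2-\Lambda),\qquad \Pi=9r^2+\Lambda(2-\Lambda-16r+12r^2).
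$$

The Routh–Hurwitz conditions are

$$
T<2,\qquad 1-T+\Pi=4r[2+2r+\Lambda(3r-4)]>0,\qquad (4-T)^2>4\Pi.
$$

Let $L=-\Lambda\ge0$ and $0<r\le1$. The first two conditions are immediate. For the third, $4-T\ge3+7r+2L$, and therefore

$$
(4-T)^2>36r^2+4L(3+7r)\ge36r^2+4L(16r-12r^2-2)\ge4\Pi.
$$

The middle step uses $12r^2-9r+5>0$. This proves the stability claim of Theorem 3.

## S3. Noise Cancellation

*Proof of Theorem 1.* Form (E5) = (E2) − ρ(E4) and (E6) = (E3) + ρ(E1):

$$
\begin{aligned}
(s+2-2r)q+r(X-2t)p-\rho Bp_0-\rho Aq_0&=\sqrt2\,(n_2-\rho n_4),&&\text{(E5)}\\
\rho(s+2)p+Cp_0-\Lambda q_0&=\sqrt2\,(n_3+\rho n_1).&&\text{(E6)}
\end{aligned}
$$

Neither (E1), (E5) nor (E6) contains $\vartheta$. The definitions (5) give

$$
xB+yC=z,\qquad xA=y\Lambda+tz.
$$

Hence $p_0$ and $q_0$ both cancel in the combination $x\,$(E5) $-\,\rho y\,$(E6) $-\,(z/2)\,$(E1). What remains is

$$
\beta p+\alpha q=\sqrt2\left[-\tfrac12Kn_1+xn_2-\rho(yn_3+xn_4)\right].
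$$

With (S2), this becomes

$$
\beta p_++\alpha q_+=\sqrt\eta\,\big[-(K+\beta)n_1+(2x-\alpha)n_2-2\rho(yn_3+xn_4)\big]+\sqrt{1-\eta}\,(\beta e_1+\alpha e_2).\tag{S4}
$$

In scheme B, insert (S3) and move $P,Q$ to the left. In either scheme the left side is then $v$, and the right side is a sum of uncorrelated noises. This gives (6).

Note that $y\ne0$, since $\mathrm{Im}\,y=-\omega$. The combination above therefore contains (E3) with a nonzero coefficient. If $w$ vanished in scheme A, the left sides of (E1)–(E4) would be linearly dependent. Then $s=-i\omega$ would be an eigenvalue, contrary to stability.

For uniqueness, consider the response to the classical noise being cancelled. Suppose it has $p=q=0$, and also $P=Q=0$ in scheme B. Then (E1) and (E5) read

$$
p_0+tq_0=0,\qquad Bp_0+Aq_0=0.
$$

Their determinant is $y\neq0$, so $p_0=q_0=0$. Equation (E4) gives $\vartheta=0$. In scheme B, $P=Q=0$ then forces the classical pump input to vanish.

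The response map is thus injective. It has rank 1 into two outputs in scheme A, and rank 3 into four outputs in scheme B. In both cases its left kernel is one-dimensional. ∎

## S4. Entanglement under Strong Noise

We use an elementary fact, known as Finsler's lemma. If $R\ge0$ and a Hermitian matrix $M$ is positive definite on $\ker R$, then $M+NR>0$ for all large $N$.

Apply it to the spectral matrix of $(p_+,q_+)$ in scheme A, or of $(p_+,q_+,P,Q)$ in scheme B. Take $NR$ to be the classical noise contribution. By Theorem 1, $\ker R$ corresponds to the single variable $v$. In scheme B, conditioning on the record is a Schur complement, and it leaves $S_-$ unchanged. In both schemes, for any Hermitian $2\times2$ matrix $G$:

- If $V<wGw^\dagger$, then $S_+\ge G$ fails at every noise level, because $wS_+w^\dagger\le V$.
- If $V>wGw^\dagger$, then $S_+\ge G$ holds under strong noise.

*Proof of Theorem 2.* First take $G=S_-/\nu^2$, for which $wGw^\dagger=V_{\rm PPT}$. Part (a) of the Lemma gives all the PPT statements.

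By part (b), it remains to show that $V_{\rm sep}$ is the minimum of $wGw^\dagger$ over real $G>0$ with $\det G=1$ and $G\le S_-$.

Write $S_-=\nu YY^{\rm T}$ with $Y$ real and $\det Y=1$, and put $G=YHY^{\rm T}$. The constraints say that $H$ has eigenvalues $g$ and $1/g$ with $1\le g\le\nu$. Also

$$
wGw^\dagger=\mathrm{tr}\big[H\,Y^{\rm T}\mathrm{Re}(w^\dagger w)\,Y\big],
$$

and the second factor has eigenvalues $\mu_j/\nu$. Minimizing over the orientation of $H$ gives $(\mu_1/g+\mu_2g)/\nu$. This is smallest at $g=\min\{\nu,\sqrt{\mu_1/\mu_2}\}$, where it equals $V_{\rm sep}$.

Finally, every admissible $G$ satisfies $G\ge S_-/\nu^2$, because $H\ge1/\nu$. Hence $V_{\rm PPT}\le V_{\rm sep}$. ∎

*Proof of Theorem 3.* At $t=0$, Eq. (5) reduces to

$$
\begin{gathered}
x=\Lambda,\qquad y=A,\qquad K=\Lambda(\Lambda+2)+A(s+k+r),\\
\alpha=\Lambda(s+2-2r),\qquad \beta=r(\Lambda-2A)-sK/2.
\end{gathered}\tag{S5}
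$$

*Part 1.* For $\Lambda=0$ and $k=1$, we have $\alpha=0$ and $\beta=-Ad/2$, where $d=s^2+(1+r)s+4r$. Since $h\ge1$, Eq. (6) gives

$$
\frac V{|\beta|^2}\ge1+\frac{4\eta\,[\omega^2+(1+r)^2-4r^2]}{|d|^2}>1\qquad(r\le1).
$$

On the other hand, $\mu_2=0$, so $V_{\rm sep}/|\beta|^2=U/\nu^2<1$. Case 3 of Theorem 2 applies.

*Part 3.* For $\Lambda<0$, all quantities are continuous at $r=0$. There $K=K_0$ and $c=-sK_0/[2\Lambda(s+2)]$, and (6) becomes

$$
V_c=U+|c|^2\Big(1+\frac{4\eta}{\omega^2}\Big),\qquad |c|^2=\frac{\omega^2|K_0|^2}{4\Lambda^2(4+\omega^2)}.\tag{S6}
$$

This is (8).

*Part 2.* Define

$$
\mathcal E=V_c+\Delta^2(p_--cq_-)-2(1+|c|^2).
$$

By (3) and (6), $\mathcal E$ is exactly proportional to $\eta$ at fixed $k$ and $h$. At $r=0$ the two variances are equal, and

$$
\frac{\mathcal E}{\eta}=\frac{8}{4+\omega^2}\left(\frac{|K_0|^2}{4\Lambda^2}-1\right).
$$

If $|K_0|<2|\Lambda|$, continuity gives $\mathcal E<0$ for all $r$ below some $r_0$ that does not depend on $\eta_d$. By the arithmetic–geometric mean inequality, (4) is then violated with $c'=c$.

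*Last statement.* In scheme A, the thermal response of $(p_+,q_+)$ is a nonzero vector annihilated by $w$. By (S4), the response to $p_{\rm in}$ is not annihilated by $w$, since $y\ne0$. The two responses are therefore linearly independent. When both noise powers are large, $S_+\ge S_-/\nu$. Part (b) of the Lemma applies with $G=S_-/\nu$. ∎

## S5. Worked Examples

Table 1 follows from (S5) and (6), with $s^2=-0.173$. Below, $\mathcal B$ denotes the square bracket in (6).

| Row | $h$ | $K$ | $\beta$ | $\lvert\alpha\rvert^2$ | $\lvert\beta\rvert^2$ | $\mathcal B$ |
|---|---|---|---|---|---|---|
| 1 | 1 | $2.925+4s$ | $-0.049-1.562s$ | 15.13 | 0.425 | 12.60 |
| 2 | 1 | $3.187+4s$ | $-1.174-1.994s$ | 10.93 | 2.066 | 15.69 |
| 3 | 24.63 | $2.847+4s$ | $0.266-1.443s$ | 16.37 | 0.431 | 24.43 |
| 4 | 2.75 | $0.237+0.5s$ | $-0.202-0.219s$ | 23.64 | 0.049 | 5.48 |
| 5 | 16.75 | $0.237+0.5s$ | $-0.202-0.219s$ | 23.64 | 0.049 | 27.50 |

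For row 1, $\mathcal E=-0.50\,\eta$. This particular point is therefore entangled at every detection efficiency.

**Bound entanglement.** Take scheme A with $t=0$, $\Lambda=-1.46$, $\omega=1$, $\eta=1/2$ and $r\to0$. Normalize $w=(c,1)$. Then

$$
S_-=\mathrm{diag}(0.6,\,3),\quad \nu^2=1.8,\quad |c|^2=0.4097,\quad(\mathrm{Im}\,c)^2=0.1936.
$$

From $\mu_1+\mu_2=3+0.6|c|^2$ and $\mu_1\mu_2=\nu^2(\mathrm{Im}\,c)^2$, we obtain $\mu_1=3.135$ and $\mu_2=0.111$. Together with (S6),

$$
V_{\rm PPT}=1.803<V=1.829<V_{\rm sep}=1.853.
$$

The inequalities persist for small $r>0$, where the steady state is stable. Case 2 of Theorem 2 therefore occurs.

**The published state.** Tables S2 and S3 of [10] give

$$
\Delta^2p_\pm=10.74\pm10.1,\qquad \Delta^2q_\pm=12.26\pm0.57,
$$

where the signs distinguish the sum and difference modes. The off-diagonal element of $S_+$ has real part $-2.21$. Its imaginary part is at most 1.57 in modulus, whatever sign convention is used. Hence

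$$
\min_c\Delta^2(q_++cp_+)\ge12.82-\frac{2.21^2+1.57^2}{20.84}>12.4.
$$

## S6. Unequal Modes

Start from a stable point with $UV_c<1$. Perturb the linewidths, efficiencies and thermo-optic coefficients of the three modes separately.

The mean-field equations close on $a_0$, $|a_1|$, $|a_2|$ and $\theta_1+\theta_2$. Their Jacobian is stable, so the implicit function theorem gives a nearby stable steady state. A constant drift of $\theta_1-\theta_2$ only redefines the carrier frequencies. At $\omega>0$, all response matrices depend continuously on the parameters.

Let $Z$ be the response of all measured variables to the classical noise being cancelled. By Section S3 it has full column rank, so the projector $\mathbb 1-Z(Z^\dagger Z)^{-1}Z^\dagger$ is continuous too. Apply this projector to the rows that define $v/\alpha$ and $p_-$.

The resulting variables are exactly free of that noise. Their variances, and the right side of (S1), approach $V_c$, $U$ and 1 as the perturbation vanishes. For all sufficiently small perturbations, (S1) is therefore violated at every noise level. ∎

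## References

1. Z. Yang et al., Nat. Commun. **12**, 4781 (2021).
2. Z. Wang et al., "Large-scale cluster quantum microcombs," arXiv:2406.10715.
3. A. Dutt et al., Phys. Rev. Appl. **3**, 044005 (2015).
4. Y. Shen et al., Optica **12**, 302 (2025); see also arXiv:2505.03734.
5. S. Persia, Y. Sun, V. Adya, and V. Torres-Company, Opt. Lett. **51**, 2820 (2026).
6. Y. K. Chembo, Phys. Rev. A **93**, 033820 (2016).
7. C. González-Arciniegas, N. Treps, and P. Nussenzveig, "Third-order nonlinearity OPO: Schmidt mode decomposition and tripartite entanglement," arXiv:1709.00116.
8. A. Bensemhoun et al., Phys. Lett. A **493**, 129272 (2024).
9. S. Persia et al., "Semi-classical analysis of noise squeezing in Kerr microresonators," arXiv:2611.00805.
10. R. A. Kögler et al., "Quantum state tomography in a third-order integrated optical parametric oscillator," arXiv:2502.07589.
11. G. Huang et al., Phys. Rev. A **99**, 061801(R) (2019).
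12. J. E. S. César et al., Phys. Rev. A **79**, 063816 (2009).
13. A. S. Coelho et al., Science **326**, 823 (2009).
14. A. S. Villar, M. Martinelli, C. Fabre, and P. Nussenzveig, Phys. Rev. Lett. **97**, 140504 (2006).
15. F. A. S. Barbosa et al., Phys. Rev. A **88**, 052113 (2013).
16. L. F. Buchmann et al., Phys. Rev. Lett. **117**, 030801 (2016).
17. É. Gouzien et al., Phys. Rev. Res. **5**, 023178 (2023).
18. J. R. Stone and S. B. Papp, Phys. Rev. Lett. **125**, 153901 (2020).
19. V. Giovannetti, S. Mancini, D. Vitali, and P. Tombesi, Phys. Rev. A **67**, 022320 (2003).
20. G. Giedke, L.-M. Duan, J. I. Cirac, and P. Zoller, Quantum Inf. Comput. **1**(3), 79 (2001).
21. R. F. Werner and M. M. Wolf, Phys. Rev. Lett. **86**, 3658 (2001).
22. J. DiGuglielmo et al., Phys. Rev. Lett. **107**, 240503 (2011).
23. G. Singh, S. Roy, and Arvind, "Noisy dynamics of Gaussian entanglement: a transient bound entangled phase before separability," arXiv:2503.12694.
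24. L.-M. Duan, G. Giedke, J. I. Cirac, and P. Zoller, Phys. Rev. Lett. **84**, 2722 (2000).
25. R. Simon, Phys. Rev. Lett. **84**, 2726 (2000).
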